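\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\mcH}{\mathcal H}
\newcommand{\mcS}{\mathcal S}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Mat}{Mat}

\title[Interpolation Macdonald polynomials beyond $q=1$]
{A particle system for interpolation\\ Macdonald polynomials beyond $q=1$}
\author{Claude}
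\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali and Williams proved that the interpolation $t$-Push TASEP has stationary
distribution $F^*_\mu(\bfx;1,t)/P^*_\lambda(\bfx;1,t)$, where $F^*_\mu$ is an interpolation
ASEP polynomial and $P^*_\lambda$ is an interpolation Macdonald polynomial. In this article
we remove the restriction $q=1$. For every partition $\lambda$ and every $0<q\le1$, and for
the same range of $t$ and $\bfx$, we construct a Markov chain on the rearrangements of
$\lambda$ with stationary distribution $F^*_\mu(\bfx;q,t)/P^*_\lambda(\bfx;q,t)$. Particles
push one another around a ring, each column of $\lambda$ carries a lamp which their moves may
put out, and the ring is observed when all lamps are lit. A variant of this chain reduces at
$q=1$ to exactly the chain of Ben Dali and Williams. The homogeneous version extends the
theorem of Ayyer, Martin, and Williams to general $q$. We also show that for $q<1$, transition
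probabilities of bounded degree force the number of states to grow with $\lambda_1$.
\end{abstract}

\maketitle

\begin{center}
\emph{Particles circle.\\ We only look at the ring\\ when all lamps are lit.}
\end{center}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Over the last decade, Macdonald polynomials have appeared as partition functions of several
particle systems on a ring. Cantini, de Gier, and Wheeler \cite{CdGW} expressed the stationary
distribution of the multispecies ASEP in terms of the \emph{ASEP polynomials}
$F_\mu(\bfx;q,t)$ at $x_1=\dots=x_n=q=1$. Ayyer, Martin, and Williams \cite{AMW} freed the
variables $x_i$, by showing that the \emph{multispecies $t$-Push TASEP} has stationary
distribution $F_\mu(\bfx;1,t)/P_\lambda(\bfx;1,t)$. See \cite{ANP,AK1,AK2,Defant} for other
approaches and related models. Ben Dali and Williams \cite[Theorem 1.10]{BW2} then treated the
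inhomogeneous polynomials of Knop and Sahi: their \emph{interpolation $t$-Push TASEP} has
stationary distribution $F^*_\mu(\bfx;1,t)/P^*_\lambda(\bfx;1,t)$.

All of these results require $q=1$, although the multiline queue formulas for $F_\mu$ and
$F^*_\mu$ hold for every $q$ \cite{CMW,BW1}. We know of no earlier particle system with these
stationary distributions for general $q$, even in the homogeneous case. Here we construct one,
the \emph{interpolation $(q,t)$-Push TASEP} (Definition~\ref{def:chain}), and determine its
stationary distribution (Theorem~\ref{thm:main}). Its rules use only products of local
weights, and make no reference to the polynomials $F^*_\mu$.

\subsection{Interpolation polynomials}
Fix $n\ge2$. All partitions have $n$ parts, some of which may be zero. A permutation $w$ acts
on vectors by $(w\mu)_{w(a)}=\mu_a$, and $S_n(\lambda)$ is the orbit of $\lambda$. For
$\mu\in\NN^n$, define $\bar\mu$ by
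\[
\bar\mu_i=q^{\mu_i}\,t^{-\#\{j<i\,:\,\mu_j>\mu_i\}-\#\{j>i\,:\,\mu_j\ge\mu_i\}}.
\]
The \emph{nonsymmetric interpolation Macdonald polynomial} $E^*_\mu$ \cite{Knop,Sahi} is the
unique polynomial of degree $|\mu|$ in which $x^\mu$ has coefficient $1$, and which vanishes
at $\bar\nu$ for all $\nu\ne\mu$ with $|\nu|\le|\mu|$.

Let $s_i$ exchange $x_i$ and $x_{i+1}$. The \emph{Hecke operators}
\[
T_i=t-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i)
\]
satisfy the braid relations and $(T_i-t)(T_i+1)=0$. We write $T_w$ for their product along a
reduced word of $w$. For a partition $\lambda$ and $\mu\in S_n(\lambda)$, let $\sigma_\mu$ be
the shortest permutation with $\sigma_\mu\lambda=\mu$. The \emph{interpolation ASEP
polynomials} and the \emph{interpolation Macdonald polynomial} are given by
\[
F^*_\mu=T_{\sigma_\mu}E^*_\lambda,\qquad P^*_\lambda=\sum_{\mu\in S_n(\lambda)}F^*_\mu ;
\]
see \cite[Definition 1.2, Proposition 2.15 and Theorem 2.17]{BW1}. Their top homogeneous parts
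are $F_\mu$ and $P_\lambda$.

\subsection{The interpolation \texorpdfstring{$(q,t)$}{(q,t)}-Push TASEP}
We place particles numbered $1,\dots,n$ on the sites $1,\dots,n$ of a ring. A
\emph{configuration} is a permutation $w$, where $w(a)$ is the site of particle $a$. Giving
particle $a$ the label $\lambda_a$ turns $w$ into the composition $w\lambda$. ``To the left
of'' means ``on a site with a smaller number than''.

\begin{definition}[$k$-moves]\label{def:move}
Let $1\le k\le n$ and let $\kappa$ be a partition. A \emph{$k$-move} consists of the rounds
$b=k+1,\dots,n$, in this order. In round $b$, particle $b$ plays the role of a vacancy, and
we set
\[
u_a=q^{\kappa_a-\kappa_b}t^{b-a}\quad(1\le a\le k),\qquad
\xi_i=q^{1-\kappa_b}t^{b-1}x_i\quad(1\le i\le n).
\]

\noindent(Step 1) \emph{Push.} For $a=k,k-1,\dots,1$ in turn, particles $a$ and $b$ either
stay where they are or exchange sites, with the following weights.
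\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
&\text{stay}&\text{exchange}\\\hline
a\text{ is to the left of }b& t&(1-t)/(1-u_a)\\
a\text{ is to the right of }b&1&(1-t)u_a/(1-u_a)
\end{array}
\]

\noindent(Step 2) \emph{Return.} Rank the particles from strongest to weakest as
\[
1,\dots,k,\quad b+1,\dots,n,\quad k+1,\dots,b.
\]
Particle $b$ leaves its current site $j$ and becomes active. The active particle visits the
sites $i=1,\dots,j-1$ in turn. At each one it either skips the site, or settles there and
makes the resident active, with the following weights.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cc}
&\text{skip}&\text{settle}\\\hline
\text{the resident is stronger}&\xi_i-1&1-t\\
\text{the resident is weaker}&t(\xi_i-1)&(1-t)\xi_i
\end{array}
\]
The last active particle takes site $j$. Each site $i>j$ contributes the weight $t(\xi_i-1)$.

A \emph{scenario} $\omega$ is an initial configuration together with the choices made in all
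rounds, and $\wt_\kappa(\omega)$ is the product of all its weights. We write
$W^\kappa_k(v,w)$ for the total weight of the scenarios leading from $v$ to $w$. An $n$-move
has no rounds, so $W_n^\kappa$ is the identity matrix.
\end{definition}

For $q=1$, an $(n-1)$-move is a transition of the interpolation $t$-Push TASEP
(Proposition~\ref{prop:BW}). Unless we say otherwise, numerical parameters satisfy
\begin{equation}\label{eq:range}
0<q\le1,\qquad 0<t<1,\qquad x_i>t^{1-n}\quad(1\le i\le n).
\end{equation}
The conditions on $t$ and $\bfx$ are those of \cite{BW2}.

Fix a partition $\lambda$ with $L:=\lambda_1\ge1$. List its column lengths in any order as
$h_1,\dots,h_L$, with indices read modulo $L$. For $\ell\in\ZZ/L\ZZ$ and $0\le r\le L$, define
a partition $\kappa(\ell,r)$ by
\[
\kappa(\ell,r)_a=L-\#\{0\le e<r: h_{\ell-e}<a\}.
\]
Thus $\kappa(\ell,0)=(L^n)$ and $\kappa(\ell,L)=\lambda$.

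\begin{definition}[The lamp process]\label{def:lamps}
Attach a lamp to each column of $\lambda$. A state is a triple $(w,\ell,m)$, consisting of a
configuration $w$, a \emph{pointer} $\ell\in\ZZ/L\ZZ$, and a number $1\le m\le L$. The lit
lamps are $\ell,\ell-1,\dots,\ell-m+1$. A transition goes as follows.
\begin{enumerate}
\item Lamp $\ell+1$ is switched off, if it is lit.
\item The particles make an $h_{\ell+1}$-move. Its scenario $\omega$ is chosen with
probability proportional to $\wt_{(L^n)}(\omega)$.
\item The lit lamps are inspected in the order $\ell,\ell-1,\dots$. The $r$th one survives
with probability
\[
\wt_{\kappa(\ell,r)}(\omega)\big/\wt_{\kappa(\ell,r-1)}(\omega).
\]
The first lamp which fails goes out, along with all those not yet inspected.
\item Lamp $\ell+1$ is lit, and the pointer moves to $\ell+1$.
\end{enumerate}
\end{definition}

Note that the lamps have no influence on the particles. We show in Section~\ref{sec:proof}
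that the ratios in (3) lie in $(0,1]$, that $(w\lambda,\ell,m)$ is again a Markov chain, and
that it almost surely returns to $m=L$. The next definition therefore makes sense.

\begin{definition}\label{def:chain}
The \emph{interpolation $(q,t)$-Push TASEP} with content $\lambda$ is the following Markov
chain on $S_n(\lambda)$. From the state $\mu$, light all the lamps, place the pointer
uniformly at random, and run the lamp process until the next time all lamps are lit. The new
state is the composition on the ring at that time.
\end{definition}

\begin{example}
Let $\lambda=(2,0)$ and $c=\frac{1-t}{1-qt}$, and order the states as $20,02$. Both rows of
$W_1^{(2,2)}$ are proportional to $(x_1-q/t,\ x_2-q)$, and
\[
W_1^{(2,1)}=t\begin{pmatrix}tx_1-1&1-t+c(tx_2-1)\\ qc(tx_1-1)&tx_2-1+qc(1-t)\end{pmatrix}.
\]
After two transitions, the probabilities of seeing $20$ and $02$ with both lamps lit are
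therefore proportional to the entries of $(x_1-q/t,\ x_2-q)\,W_1^{(2,1)}$. Up to a factor
$t^2$, these are
\begin{align*}
F^*_{20}&=(x_1-1/t)\bigl(x_1-q/t+qc(x_2-q)\bigr),\\
F^*_{02}&=(x_2-q)\bigl(x_2-1+c(x_1-1/t)\bigr).
\end{align*}
\end{example}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $\lambda$ be a nonzero partition, and assume \eqref{eq:range}. The interpolation
$(q,t)$-Push TASEP with content $\lambda$ is irreducible, and its stationary distribution is
\[
\pi^*_\lambda(\mu)=\frac{F^*_\mu(\bfx;q,t)}{P^*_\lambda(\bfx;q,t)},\qquad\mu\in S_n(\lambda).
\]
Moreover, the chain $(w\lambda,\ell,m)$ has a unique stationary distribution, under which the
law of $w\lambda$ given that all lamps are lit is $\pi^*_\lambda$.
\end{thm}

At $q=1$ no lamp fails, and a transition is a single $k$-move, where $k$ is the length of a
random column. This is not in general the chain of \cite{BW2}, which always uses $k=n-1$. A
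variant with one more lamp (Definition~\ref{def:variant}) deforms that chain itself, at the
price of a smaller range of $\bfx$ when $q<1$.

\begin{thm}\label{thm:deform}
Let $\lambda$ be a nonzero partition with $\lambda_n=0$. Let $0<q\le1$, $0<t<1$, and
$x_i>q^{-1}t^{1-n}$. The Markov chain on $S_n(\lambda)$ of Definition~\ref{def:variant} is
irreducible, with stationary distribution $F^*_\mu(\bfx;q,t)/P^*_\lambda(\bfx;q,t)$. At $q=1$
it is the interpolation $t$-Push TASEP.
\end{thm}

The case $q=1$ of Theorem~\ref{thm:deform} is the main theorem of \cite{BW2}, which we do not
use. The theorem of \cite{AMW} also extends to general $q$.

\begin{cor}\label{cor:hom}
Let $0<q\le1$, $0<t<1$, and $x_i>0$. Replace Step~2 of Definition~\ref{def:move} by a step
which moves no particle and has weight $t^{n-j}/x_j$. Then Theorem~\ref{thm:main} holds with
$F_\mu$ and $P_\lambda$ in place of $F^*_\mu$ and $P^*_\lambda$. In the stationary lamp
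process, the probability of seeing $\mu$ with all lamps lit is
$F_\mu(\bfx;q,t)/e_{\lambda'}(\bfx)$.
\end{cor}

\subsection{Strategy of proof}
The proofs in \cite{AMW,BW2} rest on the fact that, at $q=1$, repeating a column of $\lambda$
multiplies all the polynomials by one symmetric factor. This fails for $q\ne1$. We show
instead that $W_k^\kappa$ carries the polynomials of content $\kappa$ to those of content
$\kappa-(0^k,1^{n-k})$ (Theorem~\ref{thm:step}). So $L$ moves, one for each column and
\emph{in any order}, lead from $(L^n)$ to $\lambda$. Any $L$ consecutive moves of the lamp
process form such a sequence. The weights are monotone in $\kappa$, and this allows the lamps
to reweight all these overlapping sequences at once.

The algebraic tools are the intertwiners of Knop and Sahi \cite{Knop,Sahi}. Expanding a
product of intertwiners in the basis $T_w$ is the idea behind alcove walk formulas
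\cite{RY,GR}. The homogeneous part of Theorem~\ref{thm:step} is a version of the dual quantum
KZ equation, which van Meer and Stokman \cite{vMS} use to build polynomial solutions from a
constant one. At $t=0$, multiline queues with rows in arbitrary order are studied in
\cite{MV}. The rules of Step~2 come from \cite{BW2}.

\subsection{On the number of states}
The transition probabilities in \cite{BW2} are ratios of polynomials of degree at most $n-1$
in $\bfx$, whatever the content. One might hope for an equally simple chain for general $q$,
with no lamps. There is none.

\begin{thm}\label{thm:lower}
Fix $0<q,t<1$ and $\lambda=(L,0^{n-1})$. Consider a Markov chain on $N$ states, defined for
$\bfx$ in a nonempty open subset of $\mathbb R^n$, with a unique stationary distribution
$\Pi$. Suppose that its off-diagonal transition probabilities are polynomials in $\bfx$ of
degree at most $D$, divided by a common function of $\bfx$. Suppose also that there are sets
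of states $\Omega_\mu$ such that $(\Pi(\Omega_\mu))_{\mu\in S_n(\lambda)}$ is always a nonzero
multiple of $(F^*_\mu(\bfx;q,t))_{\mu\in S_n(\lambda)}$. Then $D(N-1)\ge L$.
\end{thm}

For this $\lambda$ all columns are equal, so the pointer can be forgotten. The lamp process
then has $N=nL$ and $D\le(n-1)^2$, by \eqref{eq:transition} below. For fixed $n$, it therefore
attains the bound up to a constant factor.

\medskip
The paper is organized as follows. Section~\ref{sec:hecke} encodes scenarios by Hecke
operators, and Section~\ref{sec:recolor} proves a recoloring property. In
Section~\ref{sec:poly} we compute the action of a $k$-move on interpolation ASEP polynomials.
Theorems~\ref{thm:main}, \ref{thm:deform} and \ref{thm:lower} are proved in
Sections~\ref{sec:proof}, \ref{sec:deform} and \ref{sec:lower}, respectively.

\section{Scenarios and Hecke operators}\label{sec:hecke}

In Sections~\ref{sec:hecke}--\ref{sec:poly}, the parameters are indeterminates.

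\subsection{Words}
Let $\KK=\QQ(q,t,x_1,\dots,x_n)$. Let $\mcH$ be the algebra of operators on $\KK$ generated by
the $s_i$ and the multiplications. The $T_w$ are triangular with respect to the permutations,
so they form a basis of $\mcH$ as a left $\KK$-vector space. For $f\in\KK$, the definition of
$T_i$ gives the following identity in $\mcH$:
\begin{equation}\label{eq:comm}
T_i\,f=(s_if)\,T_i+(1-t)x_{i+1}\frac{f-s_if}{x_i-x_{i+1}}.
\end{equation}
For $A\in\mcH$, define a matrix $\Mat A$ with entries in $\KK$ by
\[
T_wA=\sum_{v\in S_n}(\Mat A)(v,w)\,T_v .
\]
Then $\Mat(AB)=(\Mat B)(\Mat A)$. Put $\Gamma=T_{n-1}\cdots T_1$, and
\[
\tau_j(u)=T_j+\frac{1-t}{1-u},\qquad
\Lambda(z)=\prod_{i=1}^{n-1}\Bigl(\frac{x_i}{z}-1\Bigr)\,\Gamma .
\]

Let $M$ be a word in the letters $\tau_1,\dots,\tau_{n-1},\Lambda$, and let
$y=(y_1,\dots,y_n)$ be a vector of scalars. We define $M[y]\in\mcH$ by reading $M$ from right
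to left and updating $y$ as we go:
\begin{itemize}
\item the letter $\tau_j$ stands for $\tau_j(y_j/y_{j+1})$, and replaces $y$ by $s_jy$;
\item the letter $\Lambda$ stands for $\Lambda(y_1/q)$, and replaces $y$ by
$(y_2,\dots,y_n,y_1/q)$.
\end{itemize}
For a partition $\kappa$, let $y(\kappa)_a=q^{\kappa_a}t^{1-a}$. These entries involve distinct
powers of $t$, so every word can be evaluated at any rearrangement of $y(\kappa)$. Finally, let
\[
K_k=(\Lambda\,\tau_1\tau_2\cdots\tau_k)^{n-k},
\]
with $K_n$ the empty word. This word replaces $y$ by $(y_1,\dots,y_k,y_{k+1}/q,\dots,y_n/q)$.

\subsection{The matrix of a \texorpdfstring{$k$}{k}-move}

\begin{prop}\label{prop:matrix}
We have $W_k^\kappa=\Mat K_k[y(\kappa)]$.
\end{prop}

\begin{proof}
Attach particle $a$ to the entry $y(\kappa)_a$. As we read the word, we say that a particle is
in \emph{slot} $j$ if its entry is the $j$th entry of the current vector. At each stage, a
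permutation $v$ represents the configuration in which the particle in slot $j$ is on site
$v(j)$. At the beginning and at the end, particle $a$ is in slot $a$.

The $(b-k)$th factor $\Lambda\tau_1\cdots\tau_k$ from the right moves particle $b$ from slot
$k+1$ past the particles $k,\dots,1$, with parameters $u_k,\dots,u_1$. It then moves $b$ from
slot $1$ to slot $n$, with a parameter $z$ such that $x_i/z=\xi_i$. The resulting order of the
slots is the ranking in Step~2. We check that this factor gives round $b$.

\emph{Step 1.} We have
\[
T_w\tau_j(u)=
\begin{cases}
T_{ws_j}+\frac{1-t}{1-u}\,T_w&\text{if }w(j)<w(j+1),\\[2pt]
t\,T_{ws_j}+\frac{(1-t)u}{1-u}\,T_w&\text{if }w(j)>w(j+1).
\end{cases}
\]
Before this letter, $a$ and $b$ are in slots $j$ and $j+1$, and afterwards their slots are
reversed. So the matrix entry $(v,vs_j)$ corresponds to staying, and the entry $(v,v)$ to
exchanging sites. These entries are the weights of Step~1.

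\emph{Step 2.} Fix the final configuration $w$, and let $p=w(n)$ be the final site of $b$.
Write $w=s_p\cdots s_{n-1}w'$ with $w'(n)=n$; the lengths add. The operator $T_{w'}$ commutes
with $\prod_{i<n}(\xi_i-1)$. Also $T_{w'}\Gamma=T_{v_n}$, where
$v_n=(n,w'(1),\dots,w'(n-1))$ in one-line notation. With $b$ in slot $1$, the configuration
$v_n$ arises from $w$ by sliding the particles on sites $p+1,\dots,n$ one site to the left,
and putting $b$ on site $n$.

By \eqref{eq:comm}, we have $T_{i-1}(\xi_{i-1}-1)=R_i$, where
$R_i:=(\xi_i-1)T_{i-1}+(1-t)\xi_i$. Hence
\[
T_w\Lambda(z)=\prod_{i<p}(\xi_i-1)\;R_{p+1}\cdots R_n\,T_{v_n}.
\]
Since $\xi_i$ commutes with $R_{p+1},\dots,R_{i-1}$, we may expand this product as if the
$\xi_i$ were scalars, using
\[
R_iT_v=
\begin{cases}
(\xi_i-1)\,T_{s_{i-1}v}+(1-t)\xi_i\,T_v&\text{if }v^{-1}(i-1)<v^{-1}(i),\\
t(\xi_i-1)\,T_{s_{i-1}v}+(1-t)\,T_v&\text{otherwise.}
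\end{cases}
\]
A contribution to the coefficient of $T_v$ is thus a sequence $v=v_p,v_{p+1},\dots,v_n$ with
$v_i\in\{s_{i-1}v_{i-1},\,v_{i-1}\}$. In $v_{i-1}$, call the particle on site $i-1$ active,
and the particle on site $i$ the resident; the latter is also on site $i$ in $v$. In the
first case the active particle skips the resident. In the second case it settles, and the
resident becomes active. The particle left behind on site $i-1$ is on site $i$ in $w$. The
coefficients are those in the table of Step~2, except that $b$, being in slot $1$, counts as
the strongest particle.

The last active particle is $b$. So the site $j$ of $b$ in $v$ satisfies $j\ge p$, and $b$
becomes active there and skips every site $i>j$, with weight $t(\xi_i-1)$. If $j>p$, then
activating $b$ has weight $1-t$. This equals the weight which Step~2 gives to $b$ settling at
$p$. The prefactor $\prod_{i<p}(\xi_i-1)$ is the weight which Step~2 gives to $b$ skipping the
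sites before $p$. The choices at the sites strictly between $p$ and $j$ do not involve $b$.
The contributions therefore match the outcomes of Step~2 leading from $v$ to $w$, with the
same weights.
\end{proof}

\section{Recoloring the \texorpdfstring{$k$}{k}-moves}\label{sec:recolor}

We call two words \emph{equal} if they give the same operator and the same updated vector for
generic $y$. Equal words may be substituted for each other inside longer words.

\begin{lem}\label{lem:relations}
The letters $\tau_j$ satisfy the braid relations. Moreover,
\[
\tau_j\Lambda=\Lambda\tau_{j+1}\quad(1\le j\le n-2),\qquad
\tau_{n-1}\Lambda^2=\Lambda^2\tau_1 .
\]
\end{lem}

\begin{proof}
Distant letters clearly commute. The Hecke relations show that
\[
(T_j+A)(T_{j+1}+B)(T_j+C)=(T_{j+1}+C)(T_j+B)(T_{j+1}+A)
\]
for scalars with $B(A+C+t-1)=AC$. This condition holds for $A=\frac{1-t}{1-u}$,
$C=\frac{1-t}{1-u'}$ and $B=\frac{1-t}{1-uu'}$, which gives the remaining braid relation. For
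$j\le n-2$, the operator $T_j$ commutes with $\prod_{i<n}(x_i/z-1)$, and
$T_j\Gamma=\Gamma T_{j+1}$. This gives $\tau_j\Lambda=\Lambda\tau_{j+1}$.

For the last relation, put $\alpha=y_1/q$, $\beta=y_2/q$ and $c=(1-t)\beta/(\beta-\alpha)$.
Write $T=T_{n-1}$ and $X=x_{n-1}$. We must show that
$(T+c)\Lambda(\beta)\Lambda(\alpha)=\Lambda(\alpha)\Lambda(\beta)(T_1+c)$. We have
\[
\Lambda(\beta)\Lambda(\alpha)=G\,(X-\beta)T(X-\alpha)\,T^{-1}\Gamma^2,\qquad
G=(\alpha\beta)^{1-n}\prod_{i\le n-2}(x_i-\alpha)(x_i-\beta).
\]
The factor $G$ is symmetric in $\alpha,\beta$ and commutes with $T$. By the standard braid
identity $T\Gamma^2=\Gamma^2T_1$, it suffices to prove
\[
(T+c)(X-\beta)T(X-\alpha)=(X-\alpha)T(X-\beta)(T+c).
\]
By \eqref{eq:comm}, $XTX=x_{n-1}x_n(T+1-t)$, which commutes with $T$. The right side minus the
left side is therefore
\[
\beta(T^2X-XT^2)+c(\beta-\alpha)(TX-XT)
=\bigl(\beta(t-1)+c(\beta-\alpha)\bigr)(TX-XT)=0.\qedhere
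\]
\end{proof}

We may thus write $\tau_w$ for the word given by any reduced expression of $w$. For $k<n$, let
$\rho$ be the permutation with $\rho(j)=j+n-k$ for $j\le k$, and $\rho(j)=j-k$ for $j>k$.

\begin{lem}\label{lem:K}
For $k<n$ we have $K_k=\Lambda^{n-k}\tau_\rho$, and $\tau_jK_k=K_k\tau_j$ for all $j\ne k$.
\end{lem}

\begin{proof}
Moving each $\Lambda$ to the left gives
$K_k=\Lambda^{n-k}(\tau_{n-k}\cdots\tau_{n-1})\cdots(\tau_1\cdots\tau_k)$, and the $\tau$'s
form a reduced word of $\rho$. Let $j\ne k$. Lemma~\ref{lem:relations} gives
$\tau_j\Lambda^{n-k}=\Lambda^{n-k}\tau_{\rho(j)}$, where its last relation is used once if
$j>k$. Since $\rho(j+1)=\rho(j)+1$, the permutation $s_{\rho(j)}\rho=\rho s_j$ is longer than
$\rho$. Hence $\tau_{\rho(j)}\tau_\rho=\tau_\rho\tau_j$.
\end{proof}

For a partition $\zeta$, let $w_\zeta$ be the longest element of its stabilizer
$\Stab(\zeta)$, and let $\mcS_\zeta=\sum_{g\in\Stab(\zeta)}T_g$. We will use the well-known
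fusion formula
\begin{equation}\label{eq:fusion}
\tau_{w_\zeta}[y]=\mcS_\zeta\qquad
\text{if $y_j/y_{j+1}=t$ whenever $\zeta_j=\zeta_{j+1}$.}
\end{equation}
To prove it, note that any $s_j\in\Stab(\zeta)$ can end a reduced word of $w_\zeta$. So the
left side has the right factor $\tau_j(t)=T_j+1$, and its coefficients at $T_g$ and $T_{gs_j}$
agree. Its coefficient at $T_{w_\zeta}$ is $1$.

\begin{lem}\label{lem:lump}
Let $\zeta$ and $\kappa$ be partitions, and let $A,A'\in\mcH$ satisfy
$\mcS_\zeta A=A'\mcS_\kappa$. For $\nu\in S_n(\zeta)$, the sum
$\sum_{w\zeta=\nu}(\Mat A)(v,w)$ depends on $v$ only through $\mu=v\kappa$. If we denote it by
$a(\mu,\nu)$, then
\[
\sum_{\mu\in S_n(\kappa)}F^*_\mu\,a(\mu,\nu)=T_{\sigma_\nu}A'(E^*_\kappa).
\]
\end{lem}

\begin{proof}
The sum is the coefficient of $T_v$ in
$T_{\sigma_\nu}\mcS_\zeta A=T_{\sigma_\nu}A'\mcS_\kappa$. Write
\[
T_{\sigma_\nu}A'=\sum_{\mu\in S_n(\kappa)}\ \sum_{g\in\Stab(\kappa)}f_{\mu,g}\,T_{\sigma_\mu}T_g,
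\qquad f_{\mu,g}\in\KK.
\]
If $g\in\Stab(\kappa)$ has length $|g|$, then $T_g\mcS_\kappa=t^{|g|}\mcS_\kappa$. So the
coefficient of $T_v$ is $a(\mu,\nu)=\sum_gt^{|g|}f_{\mu,g}$. The second claim follows from
$T_gE^*_\kappa=t^{|g|}E^*_\kappa$ \cite[Corollary 3.4]{Knop}.
\end{proof}

\begin{prop}\label{prop:recolor}
Let $\zeta$ and $\kappa$ be partitions with $\Stab(\zeta)\subseteq\Stab(\kappa)$, and let $k<n$
satisfy $\zeta_k>\zeta_{k+1}$. Then, with $y=y(\kappa)$,
\begin{equation}\label{eq:recolor}
\mcS_\zeta\,K_k[y]=(K_k\tau_{w_\zeta})[y]=K_k[w_\zeta y]\,\mcS_\zeta .
\end{equation}
In particular, $\sum_{w\zeta=\nu}W_k^\kappa(v,w)$ depends on $v$ only through $v\zeta$.
\end{prop}

\begin{proof}
The letter $\tau_k$ does not occur in $\tau_{w_\zeta}$, so
$\tau_{w_\zeta}K_k=K_k\tau_{w_\zeta}$ by Lemma~\ref{lem:K}. Both $y$ and its update by $K_k$
satisfy the hypothesis of \eqref{eq:fusion}. This proves \eqref{eq:recolor}. Now apply
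Proposition~\ref{prop:matrix} and Lemma~\ref{lem:lump}.
\end{proof}

\section{Interpolation polynomials}\label{sec:poly}

\subsection{Recurrences}
For $\beta\in\NN^n$, write $\Phi\beta=(\beta_n+1,\beta_1,\dots,\beta_{n-1})$. Directly from
the definition of $\bar\beta$, we have
$\overline{\Phi\beta}=(q\bar\beta_n,\bar\beta_1,\dots,\bar\beta_{n-1})$, and
$\overline{s_j\beta}=s_j\bar\beta$ if $\beta_j\ne\beta_{j+1}$. We use the following results of
Knop and Sahi. They can be found in the present conventions in \cite[Sections 2 and 3]{BW1}
and \cite[Appendix A]{BW2}.

\begin{thm}[\cite{Knop,Sahi}]\label{thm:KS}
Let $\beta\in\NN^n$.
\begin{enumerate}
\item A polynomial of degree at most $d$ vanishing at all $\bar\nu$ with $|\nu|\le d$ is zero.
\item $T_jE^*_\beta$ is a linear combination of the $E^*_\gamma$ with $\gamma\in S_n(\beta)$.
\item If $\beta_j>\beta_{j+1}$, then
$E^*_{s_j\beta}=\tau_j(\bar\beta_j/\bar\beta_{j+1})\,E^*_\beta$.
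\item $E^*_{\Phi\beta}(\bfx)=q^{\beta_n}(x_1-t^{1-n})\,E^*_\beta(x_2,\dots,x_n,x_1/q)$.
\end{enumerate}
\end{thm}

The $T_j$ commute with symmetric multipliers and with dilations. Applying (4) $n$ times
therefore gives
\begin{equation}\label{eq:shift}
F^*_{\mu+(1^n)}(\bfx)=q^{|\mu|}\prod_i(x_i-t^{1-n})\,F^*_\mu(\bfx/q),\qquad
F^*_{(L^n)}=\prod_{i}\prod_{e=0}^{L-1}(x_i-q^et^{1-n}).
\end{equation}

The next lemma undoes $\Phi$ without shifting any variable. It is a form of Knop's eigenvalue
equation for $E^*_\beta$, and we follow his argument \cite[Section 3]{Knop}.

\begin{lem}\label{lem:lower}
We have
$\Lambda(\bar\beta_n)E^*_{\Phi\beta}=q^{\beta_n}\prod_{i=1}^n(x_i/\bar\beta_n-1)\,E^*_\beta$.
\end{lem}

\begin{proof}
Let $G=\Gamma E^*_{\Phi\beta}$. For any polynomial $f$, the polynomials $T_if$ and $t\,s_if$
agree at $x_{i+1}=0$. With Theorem~\ref{thm:KS}(4), this gives
\[
G(x_1,\dots,x_{n-1},0)=t^{n-1}E^*_{\Phi\beta}(0,x_1,\dots,x_{n-1})
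=-q^{\beta_n}E^*_\beta(x_1,\dots,x_{n-1},0).
\]
So $G+q^{\beta_n}E^*_\beta=x_nH$ for a polynomial $H$ of degree at most $|\beta|$. Let
$|\nu|\le|\beta|$. Then $G(\bar\nu)=0$ by (2), so
$H(\bar\nu)=q^{\beta_n}E^*_\beta(\bar\nu)/\bar\nu_n$, which is zero unless $\nu=\beta$. By
(1), $H=q^{\beta_n}E^*_\beta/\bar\beta_n$. Hence
$G=q^{\beta_n}(x_n/\bar\beta_n-1)E^*_\beta$, as required.
\end{proof}

\subsection{The action of a \texorpdfstring{$k$}{k}-move}
Put $d_b(e)=q^e\prod_{i=1}^n(q^{-e}t^{b-1}x_i-1)$.

\begin{thm}\label{thm:step}
Let $\kappa$ be a partition with $\kappa_n\ge1$, let $1\le k\le n$, and put
$\zeta=\kappa-(0^k,1^{n-k})$. For $\nu\in S_n(\zeta)$, the sum
$\sum_{w\zeta=\nu}W^\kappa_k(v,w)$ depends on $v$ only through $\mu=v\kappa$. If we denote it
by $\overline W(\mu,\nu)$, then
\[
\sum_{\mu\in S_n(\kappa)}F^*_\mu\;\overline W(\mu,\nu)=\prod_{b>k}d_b(\kappa_b-1)\cdot F^*_\nu .
\]
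\end{thm}

\begin{proof}
The case $k=n$ is trivial, so let $k<n$ and $y=y(\kappa)$. The blocks of equal parts of
$\zeta$ are those of $\kappa$, except that a block containing both $k$ and $k+1$ is cut in
two. Proposition~\ref{prop:recolor} and Lemma~\ref{lem:K} give
\[
\mcS_\zeta K_k[y]=(\Lambda^{n-k}\tau_\rho\tau_{w_\zeta})[y].
\]
Since $\rho$ is increasing on each block of $\zeta$, the lengths add in $\rho w_\zeta$. The
permutation $\rho w_\zeta$ is decreasing on each block of $\kappa$, including a block which
was cut. It is therefore the longest element of its coset modulo $\Stab(\kappa)$. This means
that $\rho w_\zeta=\sigma_\alpha w_\kappa$, with lengths adding, where
\[
\alpha=\rho\kappa=(\kappa_{k+1},\dots,\kappa_n,\kappa_1,\dots,\kappa_k)=\Phi^{n-k}\zeta .
\]
From the definitions, $w_\kappa y=\bar\kappa$. By \eqref{eq:fusion}, we get
\[
\mcS_\zeta K_k[y]=A'\mcS_\kappa,\qquad\text{where }
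A'=(\Lambda^{n-k}\tau_{\sigma_\alpha})[\bar\kappa].
\]

We now apply $A'$ to $E^*_\kappa$. As $\sigma_\alpha$ is shortest, each of its letters moves a
part to the right past a strictly smaller part. By Theorem~\ref{thm:KS}(3),
$\tau_{\sigma_\alpha}[\bar\kappa]$ sends $E^*_\kappa$ to $E^*_\alpha$, and the updated vector
is $\bar\alpha$. Lemma~\ref{lem:lower} then applies to each of the $n-k$ letters $\Lambda$.
The first $n-k$ entries of $\bar\alpha=\rho w_\zeta y$ are $y_{k+1},\dots,y_n$ in some order,
and the entry $y_b$ produces the factor $d_b(\kappa_b-1)$. Hence
\[
A'(E^*_\kappa)=\prod_{b>k}d_b(\kappa_b-1)\cdot E^*_\zeta .
\]
The product is symmetric in $\bfx$, so it commutes with $T_{\sigma_\nu}$. We conclude by
Proposition~\ref{prop:matrix} and Lemma~\ref{lem:lump}.
\end{proof}

The set $S_n((L^n))$ has a single element, so induction on $r$ gives the following.

\begin{cor}\label{cor:window}
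Let $r\le L$ and $k_1,\dots,k_r\in\{1,\dots,n\}$. Put $\kappa^0=(L^n)$,
$\kappa^j=\kappa^{j-1}-(0^{k_j},1^{n-k_j})$, and $\kappa=\kappa^r$. For every $v\in S_n$ and
$\mu\in S_n(\kappa)$,
\[
\sum_{w\kappa=\mu}\bigl(W_{k_1}^{\kappa^0}\cdots W_{k_r}^{\kappa^{r-1}}\bigr)(v,w)
=C_\kappa F^*_\mu,\qquad
C_\kappa=\frac{1}{F^*_{(L^n)}}\prod_{b=1}^n\ \prod_{e=\kappa_b}^{L-1}d_b(e).
\]
The right side depends neither on $v$ nor on the order of $k_1,\dots,k_r$.
\end{cor}

For nonzero $q$ and $t$, the factor $C_\kappa$ is finite and nonzero at generic $\bfx$. So this
identity also shows that the coefficients of $F^*_\mu$ have no pole at any such $(q,t)$ where
the weights are defined. This justifies the specializations below.

\section{The proof of the main theorem}\label{sec:proof}

\subsection{The lamp process}
Assume \eqref{eq:range}. The partitions used in Definition~\ref{def:lamps} are the
$\kappa(\ell,r)$ with $r\le L-1$, and all their parts are positive. So $0<u_a\le t$ and
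$\xi_i>1$, and every scenario has positive weight.

Passing from $\kappa(\ell,r-1)$ to $\kappa(\ell,r)$ lowers by one the parts of index greater
than $h=h_{\ell-r+1}$. In each round $b>h$, this multiplies every $\xi_i$, and every $u_a$ with
$a\le h$, by $q$. Nothing else changes. Every weight in Definition~\ref{def:move} is a weakly
increasing function of $u_a$ or $\xi_i$. Hence the survival probabilities lie in $(0,1]$.

By Corollary~\ref{cor:window} with $r=1$, the total weight $Z_k=\sum_wW_k^{(L^n)}(v,w)$ does
not depend on $v$. Consider a transition from $(v,\ell,m)$ to $(w,\ell+1,m')$, and let
$0\le r\le L-1$. We have $m'\ge r+1$ exactly when $m\ge r$ and the first $r$ inspected lamps
survive. Their survival probabilities telescope, so
\begin{equation}\label{eq:transition}
\Pr\bigl(w,\ m'\ge r+1\mid v,\ell,m\bigr)
=\mathbf 1_{m\ge r}\;\frac{W_k^{\kappa(\ell,r)}(v,w)}{Z_k},\qquad k=h_{\ell+1}.
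\end{equation}

The difference $\kappa(\ell,r)_j-\kappa(\ell,r)_{j+1}$ counts some of the columns of length
$j$, so it is at most $\lambda_j-\lambda_{j+1}$. Thus
$\Stab(\lambda)\subseteq\Stab(\kappa(\ell,r))$. Also $\lambda_k>\lambda_{k+1}$ for each column
length $k<n$. By \eqref{eq:transition} and Proposition~\ref{prop:recolor} with
$\zeta=\lambda$, the process $(w\lambda,\ell,m)$ is a Markov chain.

\begin{prop}\label{prop:lit}
Let $1\le r\le L$, $\kappa=\kappa(\ell,r)$ and $\mu\in S_n(\kappa)$. Start the lamp process in
any state with pointer $\ell-r$. After $r$ transitions, the probability that $w\kappa=\mu$ and
at least $r$ lamps are lit is
\[
\frac{C_\kappa\,F^*_\mu(\bfx;q,t)}{Z_{h_{\ell-r+1}}\cdots Z_{h_\ell}},
\]
and this number is positive.
\end{prop}

\begin{proof}
At least $r$ lamps are lit at the end if and only if, for each $j\le r$, at least $j$ lamps are
lit after the $j$th transition. By \eqref{eq:transition}, the probability is the left side of
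Corollary~\ref{cor:window} for $k_j=h_{\ell-r+j}$, divided by $\prod_jZ_{k_j}$. This proves
the formula. Since it does not depend on the initial configuration $v$, we may take
$v\kappa=\mu$. The scenarios in which no particle moves then contribute a positive amount.
\end{proof}

\subsection{The stationary distribution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the chain $(w\lambda,\ell,m)$, and let $\Omega$ be the set of its states with $m=L$.
By Proposition~\ref{prop:lit} with $r=L$, each state of $\Omega$ can be reached from every
state. So there is exactly one closed class, it contains $\Omega$, and the stationary
distribution $\Pi$ is unique. The pointer is uniform under $\Pi$. Starting from $\Pi$ and
making $L$ transitions, we get
\[
\Pi(\mu,\ell,L)=\frac1L\cdot\frac{C_\lambda}{Z_{h_1}\cdots Z_{h_L}}\,F^*_\mu(\bfx;q,t).
\]
Conditioned on $\Omega$, therefore, $\Pi$ is the product of $\pi^*_\lambda$ and the uniform law
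of the pointer.

A finite irreducible chain, watched only at its visits to a subset, is irreducible, and its
stationary law is the original one conditioned on that subset. Hence, if $\mu$ has law
$\pi^*_\lambda$ and the pointer is uniform and independent of $\mu$, then the composition seen
at the next visit to $\Omega$ has law $\pi^*_\lambda$. This says that $\pi^*_\lambda$ is
stationary for the chain of Definition~\ref{def:chain}. That chain is irreducible, because
every possible path of the watched chain projects to one of its possible paths.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hom}]
The outcome of Step~2 in which nothing moves has weight of degree $n-1$ in $\bfx$, with top
part $t^{n-j}\prod_{i\ne j}\xi_i$. In every other outcome particle $b$ settles, with weight
$1-t$, so the degree is smaller. The top part is $t^{n-j}/x_j$ times a factor which does not
depend on the scenario. We may thus take top homogeneous parts in
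Proposition~\ref{prop:recolor} and Theorem~\ref{thm:step}. Both hold for the new weights, with
$F$ in place of $F^*$ and $t^{b-1}$ in place of $d_b(e)$. The new weights are positive and
weakly increasing in the $u_a$, so the rest of the proof is unchanged.

Finally, $F_{(L^n)}=e_n^L$ and $P_{(L^k,(L-1)^{n-k})}=e_n^{L-1}e_k$. Hence
$Z_k=(e_k/e_n)\prod_{b>k}t^{b-1}$, and $C_\lambda/(Z_{h_1}\cdots Z_{h_L})=1/e_{\lambda'}$.
\end{proof}

\begin{remark}
A small change allows some values $q>1$ or $t>1$. Let $q>0$, and suppose that either
\begin{itemize}
\item $0<t<1$, \ $q^{L-1}t<1$, \ and $x_i>t^{1-n}\max(1,q^{L-1})$ for all $i$; or
\item $t>1$, \ $q^{L-1}t>1$, \ and $0<x_i<t^{1-n}\min(1,q^{L-1})$ for all $i$.
\end{itemize}
In the first case $u_a<1<\xi_i$, and all weights are positive. In the second case
$\xi_i<1<u_a$, so the weights of Step~1 are positive and the $n-1$ weights of each Step~2 are
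negative. In both cases all scenarios of a $k$-move have weights of one sign. Multiply all the
ratios in Definition~\ref{def:lamps}(3) by a constant $\gamma>0$ small enough to make them at
most $1$. The probability in Proposition~\ref{prop:lit} is then multiplied by
$\gamma^{\binom r2}$, and Theorem~\ref{thm:main} holds with the same proof.
\end{remark}

\section{Deforming the interpolation \texorpdfstring{$t$}{t}-Push TASEP}\label{sec:deform}

\subsection{The case \texorpdfstring{$q=1$}{q=1}}
We recall \cite[Definition 1.5]{BW2} for distinct labels, with particle $1$ the strongest and
particle $n$ the vacancy. Put $\xi_i=t^{n-1}x_i$. First a site $j$ is chosen with probability
proportional to
\[
D_j=\prod_{i<j}(\xi_i-t)\prod_{i>j}(\xi_i-1),
\]
and its particle is activated. An active particle $a<n$ travels clockwise. With probability
$(1-t)t^e/(1-t^{n-a})$ it passes $e$ weaker particles, where $0\le e<n-a$, and displaces and
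activates the next one. Once the vacancy is displaced, it returns to site $j$ as in our
Step~2, each choice at a site $i<j$ having probability equal to its weight divided by
$\xi_i-t$. The chain for a general content with $\lambda_n=0$ is the image of this one under
$w\mapsto w\lambda$ \cite[Proposition 3.2]{BW2}.

\begin{prop}\label{prop:BW}
At $q=1$, the transition matrix of this chain on $S_n$ is $W^\kappa_{n-1}/Z_{n-1}$.
\end{prop}

\begin{proof}
There is one round, $b=n$, with $u_a=t^{n-a}$ and $\xi_i=t^{n-1}x_i$. Suppose that the
particles $a_1>\dots>a_m$ make exchanges in Step~1. Let $p_r$ be the initial site of $a_r$, and
$p_0$ that of particle $n$. Then $a_r$ moves from $p_r$ to $p_{r-1}$, and particle $n$ ends at
$j=p_m$. This is the cascade started at $j$ in which $a_m$ displaces $a_{m-1}$, and so on.
Every cascade arises exactly once in this way.

Let $N_a(p)$ be the number of particles $a'>a$ initially to the left of site $p$. Put
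$\delta_r=N_{a_r}(p_{r-1})-N_{a_r}(p_r)$. In the cascade, $a_r$ passes $\delta_r$ weaker
particles if $p_r<p_{r-1}$, and $\delta_r+n-a_r$ of them otherwise. So the weight of Step~1 is
the probability of the cascade times $t^{g-\sum_r\delta_r}$, where $g$ is the number of stays
of weight $t$.

Let $M_a=N_{a-1}(p)$, where $p$ is the site of particle $n$ just after it meets $a$, and let
$M_n=0$. Then $M_a-M_{a+1}$ equals $1$ for a stay of weight $t$, equals $0$ for a stay of weight
$1$, and equals $-\delta_r$ if $a=a_r$. Hence $g-\sum_r\delta_r=M_1=j-1$.

The weight of Step~2 is its probability times $t^{n-j}D_j$. So the weight of the whole scenario
is $t^{n-1}D_j$ times its probability given $j$, which proves the claim.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:deform}}
Let $\lambda^+=\lambda+(1^{n-1},0)$. Its column lengths are $h_0=n-1$ and the column lengths
$h_1,\dots,h_L$ of $\lambda$. In this subsection we use the lamp process with content
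$\lambda^+$ and parameters $q\bfx$. It has $L+1$ lamps, and its parameters satisfy
\eqref{eq:range}. A \emph{lap} is a run of $L+1$ transitions starting with the pointer at $L$.

\begin{definition}\label{def:variant}
From the state $\mu\in S_n(\lambda)$, choose $v$ with $v\lambda=\mu$. Make one transition of
the lamp process from $(v,L,L)$. This is an $(n-1)$-move, made with the lamps $1,\dots,L$ lit.
If they all survive, stop. Otherwise, put the pointer back at $L$ with only lamp $L$ lit, and
run laps until one ends with exactly $L$ lamps lit. The new state is $w\lambda$, where $w$ is
the final configuration.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Let $A(\mu,\nu)$ be the probability of stopping at $\nu$ after the first transition. Here
$\kappa(L,L)=\lambda+(1^n)$, and $w\lambda^+$ determines $w\lambda$. So $A(\mu,\nu)$ does not
depend on the choice of $v$, by \eqref{eq:transition} and Theorem~\ref{thm:step}.

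Let $f(\nu)$ be the probability that a lap ends with $w\lambda=\nu$ and at least $L$ lamps lit.
Apply Proposition~\ref{prop:lit} to its last $L$ transitions. It shows that $f(\nu)$ is
positive, does not depend on the initial state, and is proportional to
$F^*_{\nu+(1^n)}(q\bfx)$. By \eqref{eq:shift}, it is proportional to $F^*_\nu(\bfx)$.

Let $f^+(\nu)$ be the probability that $L+1$ transitions end with $w\lambda=\nu$ and all $L+1$
lamps lit. By Proposition~\ref{prop:lit}, this does not depend on the initial state, not even
on the pointer. Starting with the pointer at $0$ and conditioning on the first $L$ transitions,
we find
\[
f^+(\nu)=\sum_\mu f(\mu)A(\mu,\nu).
\]
Starting with the pointer at $L$, we find that a lap ends at $\nu$ with exactly $L$ lamps lit
with probability $f(\nu)-f^+(\nu)$. Put
\[
\delta=\sum_\nu\bigl(f(\nu)-f^+(\nu)\bigr)=\sum_\mu f(\mu)\Bigl(1-\sum_\nu A(\mu,\nu)\Bigr).
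\]
If $\delta=0$, then laps are never needed, and $fA=f$. If $\delta>0$, then the laps stop almost
surely, at a state with law $(f-f^+)/\delta$. One transition of the chain therefore sends the
measure $f$ to
\[
f^++\delta\cdot\frac{f-f^+}{\delta}=f.
\]

At $q=1$ no lamp fails, so the chain is the interpolation $t$-Push TASEP by
Proposition~\ref{prop:BW}. That chain is irreducible \cite{BW2}. The support of $A$ does not
depend on $q$, so our chain is irreducible as well.
\end{proof}

\section{A lower bound on the number of states}\label{sec:lower}

Let $\varepsilon_j$ be the $j$th unit vector.

\begin{lem}\label{lem:coprime}
For $0<q,t<1$, the polynomials $F^*_{L\varepsilon_1}$ and $F^*_{L\varepsilon_2}$ are coprime.
\end{lem}

\begin{proof}
We have $F_{\varepsilon_j}=x_j$. For a single strand, the multiline queue formula of
\cite{CMW} reads
\[
F_{(r+1)\varepsilon_j}=x_j\Bigl(F_{r\varepsilon_j}+c_r\sum_{i<j}F_{r\varepsilon_i}
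+q^rc_r\sum_{i>j}F_{r\varepsilon_i}\Bigr),\qquad c_r=\frac{1-t}{1-q^rt}.
\]
Let $f_r$ and $g_r$ be the restrictions of $F_{r\varepsilon_1}$ and $F_{r\varepsilon_2}$ to
$x_3=\dots=x_n=0$. Then
\[
f_{r+1}=x_1(f_r+q^rc_rg_r),\qquad g_{r+1}=x_2(c_rf_r+g_r).
\]
For $r\ge1$ we have
\[
1-q^rc_r^2=\frac{(1-q^r)(1-q^rt^2)}{(1-q^rt)^2}\ne0.
\]
So a common zero of $f_L$ and $g_L$ with $x_1x_2\ne0$ would be a zero of $f_1=x_1$, which is
impossible. Also $f_L(x_1,0)=x_1^L$ and $g_L(0,x_2)=x_2^L$. Hence the binary forms $f_L$ and
$g_L$ are coprime.

Suppose that $F^*_{L\varepsilon_1}$ and $F^*_{L\varepsilon_2}$ have a common factor of positive
degree. Its top homogeneous part divides $F_{L\varepsilon_1}$ and $F_{L\varepsilon_2}$. The
restriction of this top part divides $f_L$ and $g_L$, so it is a nonzero form of positive
degree dividing both. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
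By the Markov chain tree theorem (see e.g.\ \cite{AT}), the stationary probability of a state
is proportional to the sum, over spanning trees directed towards that state, of the product of
the $N-1$ transition probabilities along the edges. So $\Pi(\Omega_{L\varepsilon_1})$ and
$\Pi(\Omega_{L\varepsilon_2})$ are proportional to nonzero polynomials $A_1$ and $A_2$ of degree
at most $D(N-1)$. By hypothesis, $A_1F^*_{L\varepsilon_2}=A_2F^*_{L\varepsilon_1}$.
Lemma~\ref{lem:coprime} shows that $F^*_{L\varepsilon_1}$ divides $A_1$, and so $L\le D(N-1)$.
\end{proof}

\end{document}
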